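# Isospectral spaces with different singularities or different Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge 6$ we construct a closed Riemannian orbifold with singular points that is isospectral to a closed Riemannian manifold. Every finite group occurs as an isotropy group of such an orbifold in some dimension. We also construct isospectral closed manifolds with different Euler characteristic. The examples are not connected, but two components suffice for both phenomena. The connected case remains open.

## Introduction

Can the Laplace spectrum tell a singular space from a smooth one, and does it determine the Euler characteristic? Gordon, Gornet, Schueth, Webb and Wilson [GGSWW] showed that the spectrum does not determine the maximum of the scalar curvature, and many other local properties have since proved inaudible. To our knowledge, no construction has produced a singular orbifold isospectral to a manifold, or isospectral closed manifolds with different Euler characteristic.

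In this paper a *closed* manifold or orbifold is compact, without boundary, and has all its components of the same dimension. It need not be connected. The spectrum is that of the Laplacian on functions, with multiplicities.

**Main Theorem.**

(i) *For every $n\ge 6$ there is a closed $n$-dimensional Riemannian orbifold with non-empty singular set that is isospectral to a closed Riemannian manifold. For $n=6$, the manifold can be taken to be five copies of $SO(4)$ with a bi-invariant metric. For $n\ge 14$, both spaces can be taken to have two components.*

(ii) *Every finite group is an isotropy group of some closed Riemannian orbifold that is isospectral to a closed Riemannian manifold.*

(iii) *For every even $n\ge 38$ there are isospectral closed $n$-dimensional Riemannian manifolds, each with two components, whose Euler characteristics differ.*

Both questions are usually asked for connected spaces, and we do not settle that case. The number of components is the multiplicity of the eigenvalue $0$, so the examples with two components come as close to it as disconnected examples can.

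Earlier results that compare the Laplace spectra of orbifolds and manifolds are obstructions. Gordon and Rossetti [GR] proved that a singular orbifold and a manifold with a common Riemannian cover are never isospectral. Sutton [St2] proved the same when they have isospectral finite covers. Heat invariants detect local non-orientability [DGGW], [RS]. On the other hand, isospectral singular orbifolds may have different isotropy groups [SSW], [RSW]. Singularities can also be hidden if one uses forms of middle degree [GR] or disregards multiplicities [LL]. Disconnected examples have been studied for hyperbolic $2$-orbifolds by Doyle and Rossetti [DR].

As for the Euler characteristic, it is audible for surfaces, and it agrees for the pairs given by Sunada's method [Su]. The deformations of [GGSWW], [Sch] and [G] take place on a fixed manifold. The non-homeomorphic simply connected pairs of An, Yu and Yu [AYY] have Euler characteristic zero.

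Our examples have the following features:

- The contribution of the singular set to the heat trace is cancelled exactly by a difference in local geometry. In the six-dimensional example even the *total* scalar curvatures differ.
- Part (ii) holds for every finite group of integer matrices of determinant one, up to adding a trivial summand to the isotropy representation. By [RS], the determinant condition is necessary.
- No invariant that depends additively on the spectrum can settle either question positively in the connected case (Remark 12).

We use two constructions. The first starts from the dimension data of subgroups of compact Lie groups, applied to isospectrality by Sutton [St1] and in [AYY]. Linear relations among dimension data were found in [AYY] and studied systematically by Yu [Y]. The untwisted identities in Propositions 7 and 8 are of this kind, and the twisted identity in Proposition 8 reduces to the basic identity of [AYY]. We include direct proofs. What we add is the use of these relations to trade a space of dimension $n-2$ for spaces of dimension $n$. The second construction, which gives dimension six, uses only the symmetry of the hexagonal lattice.

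## Construction of isospectral spaces

**Notation 1.** For a closed Riemannian manifold or orbifold $M$, write
$$Z_M(t)=\operatorname{tr}e^{-t\Delta},\qquad t>0.$$
Two spaces are isospectral if and only if these functions agree. The function $Z_M$ is additive under disjoint union and multiplicative under Riemannian products.

For an isometry $\gamma$ of a closed manifold $M$, write
$$Z_M^\gamma(t)=\operatorname{tr}(\gamma^*e^{-t\Delta}).$$
Then $Z_{M\times N}^{(\gamma,\delta)}=Z_M^\gamma Z_N^\delta$. If a finite group $\Gamma$ acts effectively on $M$ by isometries, the eigenfunctions of the orbifold $M/\Gamma$ are the $\Gamma$-invariant eigenfunctions of $M$. Hence
$$Z_{M/\Gamma}=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}Z_M^\gamma. \tag{1.1}$$
For an involution $\tau$ we abbreviate $M/\langle\tau\rangle$ to $M/\tau$.

Let $G$ be a compact connected Lie group with a bi-invariant metric. For a closed subgroup $H$, give $G/H$ the metric that makes $G\to G/H$ a Riemannian submersion. All Haar measures have total mass one. For an irreducible representation $V$ of $G$, let $\chi_V$ be its character and $c_V$ its Casimir eigenvalue. The heat kernel of $G$ is the smooth class function
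$$h_t=\sum_V(\dim V)\,e^{-tc_V}\chi_V .$$

**Proposition 2.** *Let $H$ be a closed subgroup of $G$. Then*
$$Z_{G/H}(t)=\int_H h_t(g)\,dg .$$
*Suppose that $\tau\in G\setminus H$ normalizes $H$ and that $\tau^2\in H$. Then $gH\mapsto g\tau H$ is an isometric involution of $G/H$ without fixed points, and*
$$Z_{G/H}^\tau(t)=\int_H h_t(\tau g)\,dg .$$

*Proof.* The fibers of $G\to G/H$ are totally geodesic. So the Laplacian of $G/H$ is the Laplacian of $G$ restricted to right $H$-invariant functions. By the Peter–Weyl theorem,
$$L^2(G/H)=\bigoplus_V V^*\otimes V^H.$$
The Laplacian acts on the summand indexed by $V$ as the scalar $c_V$, and right translation by $\tau$ acts on its second factor.

Averaging over $H$ projects $V$ onto $V^H$. Therefore $\dim V^H=\int_H\chi_V(g)\,dg$, and the trace of $\tau$ on $V^H$ is $\int_H\chi_V(\tau g)\,dg$. Summing over $V$ gives both formulas. The involution is isometric because the metric is bi-invariant. It has no fixed points because $\tau\notin H$. ∎

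**Definition 3.** A *balanced triple* $(X,Y,W)$ consists of closed connected Riemannian manifolds with
$$\dim X=\dim Y=\dim W+2,$$
together with isometric involutions of $Y$ and of $W$ without fixed points, both denoted by $\tau$, such that
$$Z_Y+Z_W=2Z_X\qquad\text{and}\qquad Z_Y^\tau=Z_W^\tau .$$

**Remark 4.** The first identity says that $X$ has the heat trace that (1.1) would assign to a quotient of $Y$ by an involution with twisted trace $Z_W$. Such an involution would have a fixed set of codimension two, yet $X$ is a manifold. This is the source of the examples. The second identity serves only to reduce the number of components from three to two.

**Theorem 5.** (a) *Let $(X,Y,W)$ be a balanced triple. Let $F$ be a flat $2$-torus and let $\sigma=-\mathrm{Id}$ on $F$. Then the singular orbifold*
$$\mathcal O=\big(W\times (F/\sigma)\big)\ \sqcup\ (Y/\tau)$$
*is isospectral to the manifold*
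$$M=X\ \sqcup\ \big((W\times F)/(\tau,\sigma)\big).$$

(b) *Let $(X_1,Y_1,W_1)$ and $(X_2,Y_2,W_2)$ be balanced triples. Then the manifolds*
$$M_1=(X_1\times W_2)\sqcup\big((W_1\times Y_2)/(\tau,\tau)\big),\qquad M_2=(W_1\times X_2)\sqcup\big((Y_1\times W_2)/(\tau,\tau)\big)$$
*are isospectral.*

*Proof.* (a) All four components have dimension $\dim W+2$. The involution $(\tau,\sigma)$ has no fixed points, since $\tau$ has none, so $M$ is a manifold. The involution $\sigma$ has four fixed points. So the singular set of $\mathcal O$ consists of four copies of $W$, each with cone angle $\pi$.

The characters of $F$ form an orthogonal basis of eigenfunctions. The map $\sigma$ permutes them and fixes only the trivial one. Thus $Z_F^\sigma=1$. By (1.1) and Definition 3,
$$
\begin{aligned}
Z_{\mathcal O}&=\tfrac12Z_W(Z_F+1)+\tfrac12(Z_Y+Z_Y^\tau)\\
&=\tfrac12(Z_Y+Z_W)+\tfrac12(Z_WZ_F+Z_W^\tau Z_F^\sigma)=Z_M .
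\end{aligned}
$$

(b) All four components are manifolds of dimension $\dim W_1+\dim W_2+2$. By (1.1) and Definition 3,
$$2Z_{M_1}=Z_{W_1}Z_{W_2}+Z_{Y_1}Z_{W_2}+Z_{W_1}Z_{Y_2}+Z_{W_1}^\tau Z_{W_2}^\tau .$$
The right side is symmetric in the indices $1$ and $2$, so it also equals $2Z_{M_2}$. ∎

## Two Balanced Triples

By Proposition 2, we need identities among the integrals of a class function over subgroups and their cosets. We use the following standard form of Weyl's integration formula.

**Lemma 6.** *Let $H$ be a compact connected Lie group with maximal torus $S$ and a system of positive roots $\Phi^+$. For every continuous class function $f$ on $H$,*
$$\int_H f=\int_S f\prod_{\alpha\in\Phi^+}(1-e^\alpha).$$

*Proof.* Let $\mathcal W_H$ be the Weyl group and $\rho$ half the sum of the positive roots. Put $\delta=\prod_{\alpha\in\Phi^+}(e^{\alpha/2}-e^{-\alpha/2})$. Weyl's integration formula gives $\int_Hf=|\mathcal W_H|^{-1}\int_S f\,\delta\bar\delta$. By the denominator formula,
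$$\delta\bar\delta=\sum_{w\in \mathcal W_H}\operatorname{sgn}(w)\,e^{w\rho}\,\bar\delta=\sum_{w\in \mathcal W_H}w\big(e^\rho\bar\delta\big),\qquad e^\rho\bar\delta=\prod_{\alpha\in\Phi^+}(1-e^{\alpha}).$$
The claim follows because $f|_S$ is $\mathcal W_H$-invariant. ∎

Let $G$ be $Sp(r)$ or $SO(2r+1)$, and let $T$ be its standard maximal torus, with coordinates $x_1,\dots,x_r\in S^1$. A class function $f$ on $G$ restricts to a function on $T$ that is invariant under permutations of the $x_i$ and under inversion of any one of them. Hence
$$\int_T f\,x_1^{a_1}\cdots x_r^{a_r}$$
depends only on the multiset of non-zero numbers $|a_i|$. We denote this integral by that multiset in brackets, and write $[0]$ when all $a_i$ vanish.

For example,
$$\Big(1-\frac{x_1}{x_2}\Big)\Big(1-\frac{x_2}{x_3}\Big)\Big(1-\frac{x_1}{x_3}\Big)=1-\frac{x_1}{x_2}-\frac{x_2}{x_3}+\frac{x_1^2}{x_2x_3}+\frac{x_1x_2}{x_3^2}-\frac{x_1^2}{x_3^2}.$$
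So the positive roots of $U(3)$ contribute
$$[0]-2[11]+2[211]-[22]. \tag{6.1}$$

**Proposition 7.** *For any bi-invariant metric on $Sp(3)$, the spaces*
$$X_1=\frac{Sp(3)}{U(2)\times Sp(1)},\qquad Y_1=\frac{Sp(3)}{Sp(1)\times Sp(1)\times U(1)},\qquad W_1=\frac{Sp(3)}{U(3)}$$
*form a balanced triple. Their dimensions are $14,14,12$ and their Euler characteristics are $12,12,8$.*

*Proof.* The three subgroups are connected, contain $T$, and have dimensions $7,7,9$, while $\dim Sp(3)=21$. Their Weyl groups have orders $4,4,6$, and that of $Sp(3)$ has order $48$. For a connected subgroup $H$ of maximal rank, $\chi(G/H)=|\mathcal W_G|/|\mathcal W_H|$ by [HS]. This gives the stated numbers.

Let $f$ be a continuous class function on $Sp(3)$. For the first two subgroups, the products in Lemma 6 are $(1-x_1/x_2)(1-x_3^2)$ and $(1-x_1^2)(1-x_2^2)$. Thus
$$
\begin{aligned}
\int_{U(2)\times Sp(1)}f&=[0]-[11]-[2]+[211],\\
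\int_{Sp(1)\times Sp(1)\times U(1)}f&=[0]-2[2]+[22],\\
\int_{U(3)}f&=[0]-2[11]+2[211]-[22].
\end{aligned}
$$
The last two lines add up to twice the first. Taking $f=h_t$ gives $Z_{Y_1}+Z_{W_1}=2Z_{X_1}$.

For the involutions, view $Sp(3)$ as a group of quaternionic matrices and set
$$\tau_Y=\begin{pmatrix}0&1&0\\1&0&0\\0&0&j\end{pmatrix},\qquad \tau_W=jI_3 .$$
Each satisfies the hypotheses of Proposition 2 for its subgroup. A conjugacy class of $Sp(3)$ is determined by the characteristic polynomial of the associated complex $6\times 6$ matrix. It therefore suffices to show that this polynomial has the same distribution on the two cosets.

For $a,b\in Sp(1)=SU(2)$ and $c\in U(1)$, the element $\tau_Y\operatorname{diag}(a,b,c)$ has characteristic polynomial
$$(s^2+1)(s^4+us^2+1),\qquad u=\operatorname{tr}(-ba).$$
Here $u$ is distributed as the trace of a Haar-random element of $SU(2)$.

For $A\in U(3)$, the element $jA$ corresponds to $\left(\begin{smallmatrix}0&-\bar A\\ A&0\end{smallmatrix}\right)$. Its characteristic polynomial is $\det(s^2+A\bar A)$. The unitary matrix $A\bar A$ has determinant one and is similar to its complex conjugate $\bar AA$. So its eigenvalues are $1,z,\bar z$ for some $z\in S^1$, and the polynomial is
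$$(s^2+1)(s^4+u's^2+1),\qquad u'=z+\bar z .$$

To find the distribution of $u'$, let $\pi_m$ be the irreducible representation of $U(3)$ on $\operatorname{Sym}^m\mathbf C^3$, written in the orthonormal basis of normalized monomials. Then $\pi_m(\bar A)=\overline{\pi_m(A)}$, and Schur orthogonality gives
$$\int_{U(3)}\operatorname{tr}\pi_m(A\bar A)\,dA=\sum_{k,l}\int_{U(3)}\pi_m(A)_{kl}\,\overline{\pi_m(A)_{lk}}\,dA=1 .$$
On the other hand,
$$\operatorname{tr}\pi_m(A\bar A)=\sum_{i=0}^m\chi_i(z),\qquad \chi_i(z)=z^i+z^{i-2}+\dots+z^{-i}.$$
Hence $\chi_i(z)$ has mean zero for every $i\ge1$.

The $\chi_i$ are the irreducible characters of $SU(2)$, and $\chi_i$ is a polynomial of degree $i$ in $z+\bar z$. Thus $u'$ and $u$ have the same moments. Both are bounded, so they have the same distribution. Proposition 2 now gives $Z_{Y_1}^\tau=Z_{W_1}^\tau$. ∎

**Proposition 8.** *For any bi-invariant metric on $SO(9)$, the spaces*
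$$X_2=\frac{SO(9)}{SO(4)\times U(2)},\qquad Y_2=\frac{SO(9)}{U(3)\times SO(2)},\qquad W_2=\frac{SO(9)}{SO(4)\times SO(4)}$$
*form a balanced triple. Their dimensions are $26,26,24$ and their Euler characteristics are $48,64,24$.*

*Proof.* The subgroups are embedded block-diagonally in $SO(8)\subset SO(9)$. They contain $T$, have dimensions $10,10,12$, and have Weyl groups of orders $8,6,16$. The group $SO(9)$ has dimension $36$ and a Weyl group of order $384$. This gives the stated numbers.

The positive roots of the first $SO(4)$ block give the product
$$\Big(1-\frac{x_1}{x_2}\Big)(1-x_1x_2)=1-\frac{x_1}{x_2}-x_1x_2+x_1^2. \tag{8.1}$$
For a continuous class function $f$ on $SO(9)$, Lemma 6 therefore gives
$$
\begin{aligned}
\int_{SO(4)\times U(2)}f&=[0]-3[11]+[2]+2[1111]-[211],\\
\int_{U(3)\times SO(2)}f&=[0]-2[11]+2[211]-[22],\\
\int_{SO(4)\times SO(4)}f&=[0]-4[11]+2[2]+4[1111]-4[211]+[22].
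\end{aligned}
$$
The last two lines add up to twice the first, so $Z_{Y_2}+Z_{W_2}=2Z_{X_2}$.

For both $Y_2$ and $W_2$ take
$$\tau=\operatorname{diag}(1,1,1,1,1,1,1,-1,-1).$$
It normalizes both subgroups, has order two, and lies in neither of them. Conjugacy classes of $SO(9)$ are determined by eigenvalues. For the rest of the proof, brackets refer to the function $f(x_1,x_2,x_3,-1)$ of three variables. This function is again invariant under permutations and inversions.

An element of $\tau\,(U(3)\times SO(2))$ has the eigenvalues of its $U(3)$ block on $\mathbf R^6$, together with $1,-1,-1$. By Lemma 6, the integral of $f$ over this coset is (6.1).

An element of $\tau\,(SO(4)\times SO(4))$ has three diagonal blocks: an element of $SO(4)$, an element of $O(4)\setminus SO(4)$, and $-1$. Identify $\mathbf R^4$ with the quaternions. A Haar-random element of $O(4)\setminus SO(4)$ is then $v\mapsto a\bar vb$, with $a,b$ independent and Haar-random in $Sp(1)$. Conjugating by left multiplication by $b^{-1}$ turns this map into $v\mapsto c\bar v$, where $c=b^{-1}a$ is Haar-random.

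After a further conjugation we may assume $c\in\mathbf C$. The map is then a reflection of $\mathbf C$ and is multiplication by $-c$ on $\mathbf Cj$. So its eigenvalues are $1,-1,x_3,\bar x_3$, where $x_3,\bar x_3$ are distributed as the eigenvalues of a Haar-random element of $Sp(1)$.

We may thus apply Lemma 6 to $SO(4)\times Sp(1)$. Multiplying (8.1) by $1-x_3^2$, we find that the integral of $f$ over the second coset is
$$[0]-2[11]+[2]-[2]+2[211]-[22].$$
This is again (6.1). Taking $f=h_t$ gives $Z_{Y_2}^\tau=Z_{W_2}^\tau$. ∎

## Large Isotropy Groups

The identity $Z_W=2Z_X-Z_Y$ raises dimension by two. Iterating it lets us absorb singular strata of any even codimension.

**Proposition 9.** *Let $\Gamma$ be a finite subgroup of $SL(d,\mathbf Z)$, and put $m=\lfloor d/2\rfloor$. There is a closed Riemannian orbifold of dimension $d+12m$ that is isospectral to a closed manifold and has a point with isotropy group $\Gamma$. The isotropy representation at this point is $\mathbf R^d\oplus\mathbf R^{12m}$, with $\Gamma$ acting trivially on the second summand.*

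*Proof.* Give $F=\mathbf R^d/\mathbf Z^d$ a $\Gamma$-invariant flat metric, and let $(X,Y,W)$ be the triple of Proposition 7. The orbifold $\mathcal P=W^m\times(F/\Gamma)$ has the required isotropy at the points over $0\in F$.

An element $\gamma\in\Gamma$ permutes the characters of $F$. The characters it fixes form a lattice, of rank $d_\gamma$ say. Therefore $Z_F^\gamma=Z_{F_\gamma}$, where $F_\gamma$ is the flat $d_\gamma$-torus dual to this lattice, or a point if $d_\gamma=0$.

Since $\gamma$ is an orthogonal map of determinant one, $d-d_\gamma$ is even. Write $d-d_\gamma=2e_\gamma$, so that $0\le e_\gamma\le m$. By (1.1),
$$|\Gamma|\,Z_{\mathcal P}=\sum_{\gamma\in\Gamma}Z_W^{\,m}\,Z_{F_\gamma}=\sum_{\gamma\in\Gamma}Z_W^{\,m-e_\gamma}\,(2Z_X-Z_Y)^{e_\gamma}\,Z_{F_\gamma}.$$

Expand the right side. Each term is an integer multiple of the heat trace of a closed product manifold of dimension
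$$12(m-e_\gamma)+14e_\gamma+d_\gamma=12m+d .$$
Collecting the terms by sign gives $|\Gamma|Z_{\mathcal P}+Z_{M_-}=Z_{M_+}$, where $M_\pm$ are closed manifolds of this dimension. Hence the disjoint union of $M_-$ and $|\Gamma|$ copies of $\mathcal P$ is isospectral to $M_+$. ∎

## Dimension Six

Let $S^3$ and $S^5$ be unit spheres, and let $S^3_*$ and $S^1_*$ be spheres of radius $1/\sqrt3$. Define
$$G=(S^3\times S^3_*)/\pm,\qquad A=(S^5\times S^1_*)/\pm,$$
where $\pm$ acts by the antipodal map on both factors at once. Both are manifolds, and $G$ is $SO(4)$ with a bi-invariant metric.

Let $r$ be the involution of $A$ induced by $\operatorname{diag}(1,1,1,1,-1,-1)$ on $S^5$ and the identity on $S^1_*$. Let $r'$ be the involution of $G$ induced by $\operatorname{diag}(1,1,-1,-1)$ on each factor. Both involutions are non-trivial and have fixed points, so $A/r$ and $G/r'$ are singular orbifolds.

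**Proposition 10.** *The orbifold*
$$A\sqcup A\sqcup (A/r)\sqcup (A/r)\sqcup (G/r')$$
*is isospectral to the disjoint union of five copies of $G$.*

*Proof.* If $\gamma$ is orthogonal, its trace on the spherical harmonics of degree $\ell$ is the coefficient of $s^\ell$ in $(1-s^2)/\det(1-s\gamma)$. Let $\varepsilon(k)$ be $1$ for odd $k$ and $0$ for even $k$. We obtain the following data.

| Sphere | Index $k$ | Eigenvalue | Multiplicity | Trace of the involution |
|---|---|---|---|---|
| $S^3$ | $\ell+1$ | $k^2-1$ | $k^2$ | $\varepsilon(k)$ |
| $S^5$ | $\ell+2$ | $k^2-4$ | $k^2(k^2-1)/12$ | $(k^2-\varepsilon(k))/4$ |

The last column comes from the series $1/(1-s^2)$ and $1/\big((1-s)^2(1-s^2)\big)$. The entries in the last two columns are even in $k$ and vanish at $k=0$. For $S^5$ they also vanish at $k=\pm1$.

The eigenvalues of $S^3_*$ are $3(j^2-1)$ for $j\ge1$, and those of $S^1_*$ are $3j^2$ for $j\in\mathbf Z$. On both products, the eigenfunctions with indices $(k,j)$ have eigenvalue $k^2+3j^2-4$. They descend to the quotient exactly when $k\equiv j \pmod 2$.

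Put $w=k+i\sqrt3\,j$. The pairs with $k\equiv j\pmod 2$ then form the hexagonal lattice $\Lambda=2\mathbf Z[e^{i\pi/3}]$. For a function $p$ on $\Lambda$, write
$$\langle p\rangle=\sum_{w\in\Lambda}p(w)\,e^{-t(|w|^2-4)} .$$
Extending the sums over positive indices to all of $\Lambda$ gives
$$Z_G=\tfrac14\langle k^2j^2\rangle,\qquad Z_G^{r'}=\tfrac14\langle\varepsilon(k)\rangle,\qquad Z_A=\tfrac1{24}\langle k^4-k^2\rangle,\qquad Z_A^r=\tfrac18\langle k^2-\varepsilon(k)\rangle .$$

Since $\Lambda$ is invariant under multiplication by $e^{i\pi/3}$,
$$\langle w^2\rangle=\langle |w|^2w^2\rangle=\langle w^4\rangle=0 .$$
We also have
$$k^2=\frac{|w|^2+\operatorname{Re}w^2}{2},\qquad k^4=\frac{3|w|^4+4|w|^2\operatorname{Re}w^2+\operatorname{Re}w^4}{8},\qquad k^2j^2=\frac{|w|^4-\operatorname{Re}w^4}{24}.$$
Set $R_2=\langle|w|^2\rangle$, $R_4=\langle|w|^4\rangle$ and $E=\langle\varepsilon(k)\rangle$. Then
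$$Z_G=\frac{R_4}{96},\qquad Z_G^{r'}=\frac E4,\qquad Z_A=\frac{R_4}{64}-\frac{R_2}{48},\qquad Z_A^r=\frac{R_2}{16}-\frac E8 .$$

By (1.1), the heat trace of the orbifold in the statement is
$$3Z_A+Z_A^r+\tfrac12Z_G+\tfrac12Z_G^{r'}=\frac{3R_4}{64}+\frac{R_4}{192}=\frac{5R_4}{96}=5Z_G .\qquad ∎$$

**Remark 11.** The scalar curvatures of $A$ and $G$ are $20$ and $24$, and $\operatorname{vol}A=\frac32\operatorname{vol}G$. So the orbifold in Proposition 10 has total scalar curvature $102\operatorname{vol}G$, while the manifold has $120\operatorname{vol}G$. Total scalar curvature is a spectral invariant of closed manifolds. Here the difference is made up in the heat expansion by the singular strata of codimension two.

*Proof of the Main Theorem.* Taking the product with a fixed round sphere of positive dimension preserves isospectrality, the number of components, and the presence or absence of singular points.

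(i) Proposition 10 gives the case $n=6$. Theorem 5(a), applied to the triple of Proposition 7, gives a pair with two components for $n=14$. Products with spheres give the remaining dimensions.

(ii) The sum of two copies of the regular representation embeds any finite group in some $SL(d,\mathbf Z)$. Apply Proposition 9.

(iii) Apply Theorem 5(b) to the triples of Propositions 7 and 8. The manifolds $M_1$ and $M_2$ are isospectral, have dimension $38$, and have two components each. Their Euler characteristics are
$$\chi(M_1)=12\cdot24+\tfrac12\cdot8\cdot64=544,\qquad \chi(M_2)=8\cdot48+\tfrac12\cdot12\cdot24=528 .$$
For even $n>38$, take products with $S^{n-38}$. This doubles both Euler characteristics. ∎

**Remark 12.** The examples restrict how the connected problems could be solved. Call a spectral invariant *additive* if its value on a disjoint union is the sum of its values on the components. Heat coefficients, coefficients of wave trace singularities, and values of the spectral zeta function are all additive.

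By Theorem 5(a), an additive invariant that vanishes on all closed connected $14$-manifolds also vanishes on the connected singular orbifold $W_1\times(F/\sigma)$. By Theorem 5(b), no additive spectral invariant equals the Euler characteristic on all closed connected $38$-manifolds. A proof that either property is audible for connected spaces would therefore have to use connectedness in an essential way.
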